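\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\Bdr}{\mathrm{B}_{\mathrm{dR}}^+}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}}
\newcommand{\BB}{\mathbb{B}_{\mathrm{dR}}^+}
\newcommand{\pe}{\text{\rm pro\'et}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
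\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ol}{\overline}
\newcommand{\rra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title[Prismatic crystals detect singularities]
{Prismatic crystals over the de Rham period ring detect singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rigid analytic space is smooth if and only if, locally and
after inverting $\xi$, the cohomology of every flat $\Bdr$-prismatic crystal
agrees with the pro-\'etale cohomology of its realization. No assumption is
made on the singularities. The proof compares two index formulae for a family
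of exponential crystals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main theorems}
Let $K$ be a complete algebraically closed extension of $\mathbb{Q}_p$, and let
$\xi$ generate the kernel of $\Bdr\to K$. In \cite{Guo}, Guo attaches to an
affinoid rigid space $X$ over $K$ a site of $\Bdr$-prisms. It is a rational
version, without Frobenius, of the prismatic site of Bhatt--Scholze \cite{BS},
and one of its purposes is to handle singular spaces. Its cohomology maps to the
pro-\'etale cohomology of the period sheaf $\BB$. Guo proves that this map is
an isomorphism for smooth $X$. He asks whether, for l.c.i.\ singularities, it
becomes one after inverting $\xi$ (\cite[Question 1.1.6]{Guo}).

The site also carries a theory of coefficients. A flat prismatic crystal $\cE$
has a realization $\MM(\cE)$, which is a finite locally free $\BB$-module, and
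there is a comparison map
\[
\alpha_\cE\colon R\Gamma_\Prism(X,\cE)\rra R\Gamma_\pe(X,\MM(\cE)).
\]
The \'etale comparison theorem of \cite{BS} needs no smoothness. One may
therefore hope that $\alpha_\cE$ sees singularities only through $\xi$-torsion.
Prismatic crystals would then compute the cohomology of the associated
$\mathbb{B}_{\mathrm{dR}}$-local systems on singular spaces by means of
noetherian rings. We show that this fails on \emph{every} singular space, so
that the comparison theorem characterizes smoothness.

\begin{theorem}\label{main}
Let $X$ be any rigid space over $K$. The following are equivalent.
\begin{enumerate}[(i)]
\item The space $X$ is smooth.
\item (Integral comparison) On every affinoid open subset of $X$, the map
$\alpha_{\cO_\Prism}$ is an isomorphism.
\item (Comparison with coefficients) For every flat prismatic crystal $\cE$ on
an affinoid open subset of $X$, the map $\alpha_\cE$ is an isomorphism.
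\item (Rational comparison) For every flat prismatic crystal $\cE$ on an
affinoid open subset of $X$, the map $\alpha_\cE[\frac1\xi]$ is an isomorphism.
\end{enumerate}
More precisely, if $X$ is not smooth, there are an affinoid open subset $U$ and
a flat prismatic crystal $\cE$ on $U$ such that
\[
R\Gamma_\Prism(U,\cE)[\tfrac1\xi]=0,\qquad
R\Gamma_\pe(U,\MM(\cE))[\tfrac1\xi]\neq 0 .
\]
\end{theorem}

The implication (i)$\Rightarrow$(ii) is Guo's theorem. The main point here is
(iv)$\Rightarrow$(i). The space is not assumed to be l.c.i., reduced,
equidimensional, algebraic, or defined over a discretely valued field.

\begin{remark}[The smooth case]
On smooth spaces, the relation between crystals and pro-\'etale coefficients
has been studied in many forms. See \cite{AHLB}, \cite{GMW}, \cite{ALBRCS} and
the survey \cite{Bha}. The implication (i)$\Rightarrow$(iii) belongs to that
circle of results, and we include a short proof adapted to Guo's site.
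\end{remark}

\begin{remark}[Other criteria for smoothness]
The model for such criteria is Kunz's theorem \cite{Kunz}, together with its
perfectoid analogue \cite{BIM}. The closest relative of (ii)$\Rightarrow$(i) is
the theorem of Corti\~nas--Haesemeyer--Weibel \cite{CHW} that, in
characteristic zero, Hochschild homology agrees with its cdh version only for
smooth algebras. These criteria use coherent invariants. Condition (iv)
involves only invariants of de Rham type, which in the classical theory are
insensitive to nilpotents and satisfy descent for blow-ups.
\end{remark}

\begin{remark}[What is not proved]
We do not decide \cite[Question 1.1.6]{Guo}, which concerns the single crystal
$\cO_\Prism$. For a Hochschild-theoretic variant of the theory, a rational
comparison with infinitesimal cohomology is stated in \cite{Wu}, with constant
coefficients and no smoothness hypothesis. Theorem~\ref{main} settles the
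pro-\'etale part of Guo's question for general coefficients. It is a local
statement, and the rank of the crystal we construct depends on $X$. In the
simplest examples, rank three is enough.
\end{remark}

The next two subsections describe the two index formulae behind the proof.

\subsection{Exponential crystals}
Fix $m\geq 2$, and put $B_m=\Bdr[\lambda]/(\lambda^m-\xi)$. To a function $g$
on $X$ we attach a flat crystal $\cE_m(g)$ of rank $m$
(Construction~\ref{exp}). It has rank one over
$\cO_\Prism\otimes_{\Bdr}B_m$, and its connection is
\[
d+\frac{\lambda}{\xi}\,dg .
\]
As $m$ grows, the order of the pole approaches the largest one that a prismatic
crystal can have.

A classical point $x\in X$ is called a \emph{critical point} of $g$ if
$g-g(x)\in\mathfrak m_x^2$, that is, if $dg$ vanishes in the Zariski cotangent
space.

\begin{theorem}\label{main prism}
Let $X$ be an affinoid rigid space, and let $g$ be a function on $X$. Assume
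that $g$ has finitely many critical points, and that they are smooth points of
$X$. Then for $m\gg0$ we have
\[
R\Gamma_\Prism(X,\cE_m(g))[\tfrac1\xi]\cong
\bigoplus_{x\ \mathrm{critical}}\BdR^{\oplus m\mu_x}[-\dim_xX],
\]
where $\mu_x$ is the Milnor number of $g$ at $x$. In particular, the left side
vanishes if $g$ has no critical point.
\end{theorem}

Thus the singular points of $X$ contribute nothing. In the proof, the
derivations along the coordinates of the prismatic envelope act as Lagrange
multipliers, and the Nullstellensatz supplies a contracting homotopy. This use
of multipliers is modelled on Dwork's description of the cohomology of a
complete intersection (see \cite{DMSS}).

\subsection{Characteristic cycle}
Embed $X$ into a closed polydisc $\DD^e$, and extend $g$ to a function $G$ on
$\DD^e$. Resolution of singularities produces a closed subset $\Lambda$ of
dimension at most $e$ in the cotangent bundle of $\DD^e$, and an $e$-cycle
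$\CC$ supported on it (Construction~\ref{cycle}).

\begin{theorem}\label{main proet}
Let $V\subset\DD^e$ be an affinoid open subset over which the graph of $dG$
meets $\Lambda$ in finitely many points, and put $U=X\cap V$. For every
$m\geq2$, the complex $R\Gamma_\pe(U,\MM(\cE_m(g)))[\frac1\xi]$ is perfect over
$\BdR$, and its Euler characteristic is
\[
m\sum_{x\in V}(\CC\cdot dG)_x .
\]
Here $(\CC\cdot dG)_x$ is the intersection multiplicity of $\CC$ with the graph
at the point $(x,dG(x))$.
\end{theorem}

This is an analogue of Kashiwara's index formula \cite{Kas}. The cycle is built
in the manner of the Lagrangian approach to MacPherson's Chern classes
\cite{Ken}. The link between exponential twists and critical loci is familiar
from the theorem of Barannikov--Kontsevich (see \cite{Sab}). We use these works
only as guides: the proof rests on the d\'ecalage functor and on commutative
algebra.

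For an irreducible singular space we find a function with no critical point
whose differential nevertheless has nonzero intersection with $\CC$. When two
irreducible components meet, the signs in $\CC$ might cancel, and we construct
a nonzero class in $\rH^1$ instead.

\medskip
\noindent\textbf{Leitfaden of the paper.}
Section~\ref{sec crystal} sets up the comparison map and proves
(ii)$\Rightarrow$(iii). Section~\ref{sec exp} introduces exponential crystals
and expresses their cohomology by a Koszul complex. Theorem~\ref{main proet} is
proved in Section~\ref{sec proet}, and Theorem~\ref{main prism} in
Section~\ref{sec prism}. Section~\ref{sec criterion} completes the proof of
Theorem~\ref{main} and gives examples.

\medskip
\noindent\textbf{Conventions and notations.}
Numbering in \cite{Guo} refers to the arXiv version of December 2021. The
symbol $(-)^\wedge$ denotes $\xi$-adic completion. For a $\Bdr$-algebra $A$ we
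write $A[\lambda]=A\otimes_{\Bdr}B_m$. The ring $B_m$ is a complete discrete
valuation ring with uniformizer $\lambda$ and residue field $K$. Tate twists
are trivialized by $\xi$. Points of rigid spaces are classical points, and
$T_xX$ is the Zariski tangent space. We pass freely between projective schemes
over an affinoid algebra and their analytifications, using relative GAGA
\cite{Kop}.

\section{Prismatic crystal and pro-\'etale realization}\label{sec crystal}
In this section, we fix the model of prismatic cohomology used below, and we
reduce the integral comparison with coefficients to the case of the structure
sheaf.

\subsection{\v{C}ech--Alexander complex}\label{subsec Cech}
Let $X=\Spa(R)$ be affinoid. A prism over $X$ is a diagram
$A\to A/\xi\leftarrow R$, where $A$ is a $\xi$-complete, $\xi$-torsionfree
$\Bdr$-algebra subject to a finiteness condition
(\cite[Definition 2.2.1]{Guo}). A flat crystal assigns to each prism a finite
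projective $A$-module, compatibly with base change.

Put
\[
P=\varprojlim_n(\Bdr/\xi^n)\langle T_1,\dots,T_e\rangle,\qquad
\ol P=P/\xi=K\langle T_1,\dots,T_e\rangle .
\]
The ring $P$ is noetherian and $\xi$-torsionfree. Choose a surjection
$\ol P\to R$, and choose $f_1,\dots,f_c\in P$ whose reductions generate its
kernel. We do not assume that they form a regular sequence.

Let $P(l)$ be the analogue of $P$ in $l+1$ sets of variables
$T^{(0)},\dots,T^{(l)}$. Let $D(l)$ be the completion of the $P(l)$-subalgebra
of $P(l)[\frac1\xi]$ generated by the elements
\[
\frac{f_i(T^{(0)})}{\xi},\qquad u_j^{(k)}=\frac{T_j^{(k)}-T_j^{(0)}}{\xi}.
\]
These are the prismatic envelopes of \cite{Guo}, and they form a cosimplicial
prism. We write $D=D(0)$ and $\ol D(l)=D(l)/\xi$.

\begin{theorem}[{\cite[Proposition 2.2.11 and Section 3]{Guo}}]\label{Cech}
For any affinoid $X$ and any flat crystal $\cE$, we have
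$R\Gamma_\Prism(X,\cE)\cong\Tot\cE(D(\bullet))$.
\end{theorem}

\begin{lemma}\label{poly}
The $0$-th vertex identifies $D(l)$ with the completed polynomial ring
$D[u^{(1)},\dots,u^{(l)}]^\wedge$.
\end{lemma}

\begin{proof}
Put $\delta_j^{(k)}=T_j^{(k)}-T_j^{(0)}$. The ring $D(l)$ is initial among
$\xi$-complete, $\xi$-torsionfree $P(l)$-algebras in which all $f_i$ and all
$\delta^{(k)}_j$ are divisible by $\xi$. We have
$P(l)/(\delta)^n=P[\delta]/(\delta)^n$ for all $n$. Hence such an algebra
structure amounts to a $P$-algebra structure in which the $f_i$ are divisible
by $\xi$, together with arbitrary elements $\delta^{(k)}_j/\xi$. This is the
universal property of the completed polynomial ring over $D$.
\end{proof}

\subsection{Comparison map}
Finite locally free modules over $\BB$ or $\hO=\BB/\xi$ have no higher
cohomology on affinoid perfectoid spaces, for either the pro-\'etale topology
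or the v-topology (\cite{Sch13}, \cite{KL}, \cite{Sch17}). The two topologies
therefore give the same cohomology, and we use the v-site to compute
$R\Gamma_\pe$.

\begin{construction}\label{realization}
Let $S$ be an affinoid perfectoid space over $X$. A choice of lifts to $\BB(S)$
of the functions $T_j\in\hO(S)$ defines a continuous map $P\to\BB(S)$. It sends
each $f_i$ into $\xi\BB(S)$, so it extends to $D$. Likewise, $l+1$ such choices
define a map $D(l)\to\BB(S)$.

Let $\cT$ be the v-sheaf of these choices. It covers the final object, and we
have obtained a map of cosimplicial rings $D(\bullet)\to\BB(\cT^{\bullet+1})$.
A cartesian cosimplicial finite projective module $\cE^\bullet$ over
$D(\bullet)$ pulls back to a descent datum along $\cT$. This defines a finite
locally free $\BB$-module $\MM(\cE)$ and a map
\[
\alpha_\cE\colon\Tot\cE^\bullet\rra
\Tot R\Gamma(\cT^{\bullet+1},\MM(\cE))=R\Gamma_\pe(X,\MM(\cE)).
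\]
We apply this to $\cE^\bullet=\cE(D(\bullet))$. For $\cE=\cO_\Prism$ it is the
map of \cite[Section 7.2]{Guo}. The same construction works with
$\ol D(\bullet)$ and $\hO$ in place of $D(\bullet)$ and $\BB$, and the two are
compatible with reduction modulo $\xi$.
\end{construction}

\begin{theorem}[{\cite[Theorems 5.1.1 and 7.2.1]{Guo}}]\label{smooth input}
Let $X$ be a smooth affinoid.
\begin{enumerate}[(i)]
\item The map $\alpha_{\cO_\Prism}$ is an isomorphism.
\item There is a natural isomorphism of graded algebras
$\Omega^*(X)\cong\rH^*_\pe(X,\hO)$. It sends $dh$ to the Bockstein of $h$ for
the extension $0\to\hO\to\BB/\xi^2\to\hO\to0$.
\end{enumerate}
\end{theorem}

The isomorphism in (ii) goes back to \cite{Sch13}.

\subsection{D\'evissage}

\begin{proposition}\label{devissage}
Let $X$ be an affinoid on which $\alpha_{\cO_\Prism}$ is an isomorphism. Then
$\alpha_\cE$ is an isomorphism for every flat crystal $\cE$ on $X$.
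\end{proposition}

\begin{proof}
Let $\mathcal C$ be the category of cartesian cosimplicial finite projective
$\ol D(\bullet)$-modules. For $\cF\in\mathcal C$, let $Q(\cF)$ be the cone of
$\alpha_\cF$. It lies in degrees $\geq-1$, and $Q$ turns short exact sequences
into triangles. By hypothesis $Q(\ol D(\bullet))=0$. Both sides of $\alpha_\cE$
are derived $\xi$-complete, so it suffices to show that $Q$ vanishes on
$\mathcal C$.

Adding a last vertex gives a cosimplicial $\ol D(\bullet)$-algebra
$\cD^l=\ol D(l+1)$. By Lemma~\ref{poly}, $\cD^l$ is the polynomial ring over
$\ol D(l)$ in the variables $u_j^{(l+1)}$. The cosimplicial operators carry
these variables to translates of the corresponding variables. Hence the
polynomials of degree at most $k$ form an object $\cD_{\leq k}$ of
$\mathcal C$, which is an iterated extension of copies of $\ol D(\bullet)$. So
$Q(\cD_{\leq k})=0$.

Given $\cF$, write $\cF^0$ as a direct summand of $\ol D^{\oplus r}$. Using the
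last vertex $\ol D\to\cD^l$, we get a map of cosimplicial modules
\[
\cF^l\rra\cF^{l+1}=\cF^0\otimes_{\ol D}\cD^l\rra(\cD^l)^{\oplus r}.
\]
In each degree, both arrows are split injections of $\ol D(l)$-modules. As
$\cF$ is cartesian and $\cF^0$ is finite, the image lies in
$\cD_{\leq k}^{\oplus r}$ for some $k$. The quotient
$\cF'=\cD_{\leq k}^{\oplus r}/\cF$ belongs to $\mathcal C$, and
$Q(\cF)\cong Q(\cF')[-1]$. Repeating this, we see that $Q(\cF)$ lies in
arbitrarily high degrees. So it is zero.
\end{proof}

\section{Exponential crystal and Koszul complex}\label{sec exp}
In this section, we construct the crystals $\cE_m(g)$ and give an explicit
complex for their rational cohomology. We keep the notation of
\S\ref{subsec Cech}, and fix $g\in R$ and $m\geq2$.

\subsection{Construction}

\begin{construction}\label{exp}
Let $A$ be a $\xi$-complete, $\xi$-torsionfree $\Bdr$-algebra with a map
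$R\to A/\xi$. Let $L\subset A$ be the set of lifts of the image of $g$. Define
$\cE_m(g)(A)$ to be the set of functions $s\colon L\to A[\lambda]$ satisfying
\[
s(a')=\exp\Big(\lambda\cdot\frac{a-a'}{\xi}\Big)\,s(a)\qquad(a,a'\in L).
\]
The exponential converges, since $A[\lambda]$ is a $\lambda$-complete
$\mathbb Q$-algebra. Evaluation at any one lift identifies $\cE_m(g)(A)$ with
$A[\lambda]$, and the construction commutes with base change. Restricting to
prisms, we get a flat crystal of rank $m$.

Its realization, denoted $\MM_m(g)$, is given by the same formula with
$A=\BB(S)$. This sheaf makes sense on any rigid space equipped with a function,
and it commutes with pullback.
\end{construction}

\subsection{Local calculation}
Let $G\in P$ lift $g$. Write $G_j=\partial G/\partial T_j$ and
$f_{ij}=\partial f_i/\partial T_j$. The derivation $\xi\,\partial/\partial T_j$
sends $f_i/\xi$ to $f_{ij}$, so it acts on $D$.

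\begin{lemma}\label{de Rham}
The complex $R\Gamma_\Prism(X,\cE_m(g))$ is isomorphic to the Koszul complex,
placed in degrees $[0,e]$, of the commuting operators
$\xi\,\partial/\partial T_j+\lambda G_j$ on $D[\lambda]$.
\end{lemma}

\begin{proof}
We use the double complex argument of \cite{BdJ}. Let $W^l$ be the free abelian
group on the symbols $\omega_j^{(k)}=dT_j^{(k)}/\xi$, for $0\leq k\leq l$ and
$1\leq j\leq e$. On $D(l)[\lambda]\otimes\wedge^\bullet W^l$ we have the
differential
\[
d=\sum_{j,k}\xi\frac{\partial}{\partial T_j^{(k)}}\,\omega_j^{(k)}\wedge(-).
\]
Put $\gamma_k=\sum_jG_j(T^{(k)})\,\omega_j^{(k)}$. On
\[
M^{l,\bullet}=\cE_m(g)(D(l))\otimes\wedge^\bullet W^l
\]
define $\nabla=d+\lambda\gamma_k\wedge(-)$ in the trivialization given by the
lift $G(T^{(k)})$. This does not depend on $k$, because
$b=(G(T^{(0)})-G(T^{(k)}))/\xi$ satisfies $db=\gamma_0-\gamma_k$. So
$M^{\bullet,\bullet}$ is a cosimplicial complex.

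The cosimplicial group $W^\bullet$ is homotopy equivalent to zero. This
property is preserved by positive exterior powers, and by termwise tensor
product with any cosimplicial group. Hence $M^{\bullet,q}$ is acyclic for
$q>0$. The total complex is therefore quasi-isomorphic to $M^{\bullet,0}$,
which computes prismatic cohomology by Theorem~\ref{Cech}.

On the other hand, the forms $\omega_j^{(0)}$ and
$du_j^{(k)}=\omega_j^{(k)}-\omega_j^{(0)}$, for $k\geq1$, are a basis of $W^l$.
Use the trivialization for $k=0$ and Lemma~\ref{poly}. Then $M^{l,\bullet}$ is
the completed tensor product of $M^{0,\bullet}$ with the de Rham complex of
$\mathbb Q[u^{(1)},\dots,u^{(l)}]$. By the polynomial Poincar\'e lemma, the
$0$-th vertex $M^{0,\bullet}\to M^{l,\bullet}$ is a homotopy equivalence. So is
its left inverse, the degeneracy $M^{l,\bullet}\to M^{0,\bullet}$. The
degeneracies form a map to the constant cosimplicial complex $M^{0,\bullet}$.
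Thus the total complex is also quasi-isomorphic to $M^{0,\bullet}$, which is
the complex in the statement.
\end{proof}

For arbitrary singularities the ring $D$ is hard to describe. After inverting
$\xi$ we can replace it by a complex of free objects. On
$N=P[y_1,\dots,y_c]^\wedge[\lambda]$, consider the operators
\begin{equation}\label{operators}
A_i=\xi y_i-f_i,\qquad
C_j=\xi\frac{\partial}{\partial T_j}
+\sum_{i=1}^cf_{ij}\frac{\partial}{\partial y_i}+\lambda G_j .
\end{equation}
They commute. Indeed $[C_j,A_i]=-\xi f_{ij}+\xi f_{ij}=0$, and $[C_j,C_k]=0$ by
the symmetry of second derivatives. Let $\cK$ be their Koszul complex on $N$,
placed in degrees $[-c,e]$.

\begin{proposition}\label{Koszul}
We have $R\Gamma_\Prism(X,\cE_m(g))[\frac1\xi]\cong\cK[\frac1\xi]$.
\end{proposition}

\begin{proof}
The $A_i$ form a regular sequence in $P[\frac1\xi][y]$. The ring
$N[\frac1\xi]$ is flat over this ring, since $P[y]$ is noetherian. So the
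Koszul complex of the $A_i$ on $N[\frac1\xi]$ resolves
$N[\frac1\xi]/(A_i)=D[\lambda][\frac1\xi]$. On this quotient, $C_j$ induces
$\xi\,\partial/\partial T_j+\lambda G_j$. Now apply Lemma~\ref{de Rham}.
\end{proof}

\section{Pro-\'etale index}\label{sec proet}
In this section, we prove Theorem~\ref{main proet}. We abbreviate $\MM_m(g)$ to
$\MM$.

\subsection{Smooth case}

\begin{proposition}\label{smooth index}
Let $Y$ be a smooth, quasi-compact, separated rigid space, and let
$g\in\cO(Y)$.
\begin{enumerate}[(i)]
\item There is a derived $\lambda$-complete complex $E$ of $B_m$-modules with
\[
E[\tfrac1\xi]\cong R\Gamma_\pe(Y,\MM)[\tfrac1\xi],\qquad
E\otimes^L_{B_m}K\cong R\Gamma\big(Y,(\Omega_Y^\bullet,dg\wedge)\big).
\]
\item If $dg$ is not identically zero on any connected component of $Y$, then
$\rH^0_\pe(Y,\MM)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\MM/\lambda=\hO$ canonically. Since $m\geq2$, the sheaf
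$\MM/\lambda^2$ is killed by $\xi$. It is thus an extension of $\hO$ by $\hO$
in $\hO$-modules. Its transition functions are $1+\lambda(a-a')/\xi$, where $a$
and $a'$ are lifts of $g$. So its class is, up to sign, that of the torsor of
lifts of $g$ to $\BB/\xi^2$. By Theorem~\ref{smooth input}(ii), on each
affinoid open subset of $Y$ the $\lambda$-Bockstein of $\MM$ is therefore
$\pm dg\wedge(-)$ on $\Omega^*$. The signs do not affect the isomorphism class
of the resulting complex.

(i) Represent $V\mapsto R\Gamma_\pe(V,\MM)$ by a presheaf $F$ of complexes of
$\lambda$-torsionfree $B_m$-modules. We use three properties of the d\'ecalage
$\eta_\lambda F(V)$.
\begin{itemize}
\item It agrees with $F(V)$ after inverting $\lambda$.
\item It is derived $\lambda$-complete, because $F(V)$ is
(\cite[Lemma 6.19]{BMS}).
\item Its reduction modulo $\lambda$ has a natural quasi-isomorphism to the
complex $\rH^\bullet(F(V)/\lambda)$ with the Bockstein differential
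(\cite[Proposition 6.12]{BMS}).
\end{itemize}
Let $E$ be the total alternating \v{C}ech complex of $\eta_\lambda F$ for a
finite affinoid cover of $Y$. It has the required properties.

(ii) The module $\rH^0_\pe(Y,\MM)$ is $\lambda$-adically separated. If it is
nonzero, it contains a section whose reduction $h\in\cO(Y)$ is nonzero. The
Bockstein of $h$ vanishes, so $h\,dg=0$. This contradicts the hypothesis.
\end{proof}

If $R\Gamma(Y,(\Omega^\bullet_Y,dg\wedge))$ has finite-dimensional cohomology,
then $E$ is perfect by the derived Nakayama lemma. The field $B_m[\frac1\xi]$
has degree $m$ over $\BdR$, so in this case
\begin{equation}\label{chi smooth}
\chi_{\BdR}\big(R\Gamma_\pe(Y,\MM)[\tfrac1\xi]\big)
=m\cdot\chi\big(Y,(\Omega^\bullet_Y,dg\wedge)\big).
\end{equation}

\subsection{Descent along a resolution}
The next lemma is a standard form of blow-up descent. For its use in $p$-adic
Hodge theory, compare \cite{Guo19}.

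\begin{lemma}\label{MV}
Let $W'\to W$ be a proper map of quasi-compact separated rigid spaces that is
an isomorphism outside a closed analytic subset $Z\subset W$. Let $Z'$ be the
preimage of $Z$. For every abelian v-sheaf $\cF$ on $W$ there is a triangle
\[
R\Gamma(W,\cF)\rra R\Gamma(W',\cF)\oplus R\Gamma(Z,\cF)\rra R\Gamma(Z',\cF).
\]
\end{lemma}

\begin{proof}
The maps
\[
W'\sqcup Z\to W,\qquad W'\sqcup(Z'\times_ZZ')\to W'\times_WW'
\]
are quasi-compact and surjective, hence v-covers. The map $Z\to W$ is a
monomorphism. It follows that $W$ is the pushout of $W'\leftarrow Z'\to Z$ in
v-sheaves. As $Z'\to W'$ is a monomorphism, the sequence of free abelian
sheaves
\[
0\to\mathbb Z[Z']\to\mathbb Z[W']\oplus\mathbb Z[Z]\to\mathbb Z[W]\to0
\]
is exact. Apply $R\mathrm{Hom}(-,\cF)$.
\end{proof}

\begin{construction}\label{resolution}
Let $X=\Spa(R)$. Passing to $X_\red$ does not change the v-site. Affinoid
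algebras are excellent, so by \cite{Tem} there is a projective resolution
$Y_0\to X_\red$ which is an isomorphism outside the singular locus $Z$ of
$X_\red$. Both $Z$ and its preimage $Z'$ are projective over $X$ and have
smaller dimension. We repeat the process for $Z_\red$ and $Z'_\red$.

By induction we obtain finitely many smooth spaces $Y_a$, projective over $X$,
together with signs $\epsilon_a$. They have the following properties.
\begin{enumerate}[(i)]
\item We have $\epsilon_0=1$, and every $Y_a$ other than $Y_0$ maps into $Z$.
\item For every affinoid open $U\subset X$, the triangles of Lemma~\ref{MV}
build $R\Gamma_\pe(U,\MM)$ from the complexes
$R\Gamma_\pe(Y_a\times_XU,\MM)$. The $a$-th complex enters Euler
characteristics with sign $\epsilon_a$.
\end{enumerate}
We fix one such choice.
\end{construction}

\subsection{Index formula}
Put $\mathbf T=\Spec\ol P[\zeta_1,\dots,\zeta_e]$. We regard it as the
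cotangent bundle of $\DD^e$, with tautological form
$\theta=\sum_j\zeta_j\,dT_j$. It is a regular Jacobson scheme of dimension
$2e$, whose closed points are the pairs $(x,\zeta)$ with $x\in\DD^e$ and
$\zeta\in K^e$.

Let $Y$ be smooth and projective over $\DD^e$. The complex
\[
\cG_Y=R\Gamma\big(Y,(\Omega^\bullet_Y\otimes_KK[\zeta],\ \theta\wedge)\big)
\]
is bounded, and its cohomology is finite over $\ol P[\zeta]$. Let
$W_Y\subset Y\times\mathbb A^e$ be the zero locus of $\theta$, viewed as a
section of the pullback of $\Omega^1_Y$. Let $\Lambda_Y\subset\mathbf T$ be its
image. This is a closed subset, and it contains the support of $\cG_Y$.

\begin{lemma}\label{isotropic}
We have $\dim\Lambda_Y\leq e$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an irreducible component of $\Lambda_Y$, and let $W$ be a
component of $W_Y$ that dominates it. Give both the reduced structure. The
pullback of $\theta$ to $Y\times\mathbb A^e$ vanishes at every point of $W$. In
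characteristic zero, $W\to\Gamma$ is generically a smooth map of smooth spaces.
So $\theta$ restricts to zero on a nonempty smooth open subset of $\Gamma$, and
so does $d\theta$. The tangent spaces of $\Gamma$ there are isotropic for the
symplectic form $d\theta$, and hence have dimension at most $e$.
\end{proof}

\begin{construction}\label{cycle}
With the notation of Construction~\ref{resolution}, put
\[
\Lambda=\bigcup_a\Lambda_{Y_a},\qquad
\CC=\sum_{a,i}\epsilon_a(-1)^i\,[\rH^i(\cG_{Y_a})]_e .
\]
Here $[M]_e=\sum_{\dim\Gamma=e}\mathrm{length}_\Gamma(M)\,[\Gamma]$ is the
$e$-cycle of a finite module supported on $\Lambda$.

For $G\in\ol P$, the graph of $dG$ is cut out by the ideal
$\mathfrak q=(\zeta_j-\partial G/\partial T_j)_j$. Suppose that $z=(x,dG(x))$
is an isolated point of its intersection with $\Lambda$. If
$\CC=\sum n_\Gamma[\Gamma]$, define
\[
(\CC\cdot dG)_x=\sum_{\Gamma\ni z}n_\Gamma\cdot
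\mathrm{mult}(\mathfrak q,\cO_{\Gamma,z}),
\]
where $\mathrm{mult}$ is the Hilbert--Samuel multiplicity, a positive integer.
If $z\notin\Lambda$, put $(\CC\cdot dG)_x=0$.
\end{construction}

\begin{lemma}\label{generic CC}
Assume that $X$ is irreducible of dimension $n$. Over the complement of the
singular locus $Z$ of $X_\red$, the cycle $\CC$ is $(-1)^n$ times the conormal
bundle of $X_\red\setminus Z$.
\end{lemma}

\begin{proof}
Over this open set only $Y_0$ contributes, and it equals $X_\red\setminus Z$.
There $\theta$ is a regular section, whose zero scheme is the conormal bundle.
So the complex defining $\cG_{Y_0}$ has a single cohomology sheaf. It lies in
degree $n$, and is a line bundle on the conormal bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main proet}]
For each $Y=Y_a$ we have
\[
R\Gamma\big(Y,(\Omega_Y^\bullet,dg\wedge)\big)
\cong\cG_Y\otimes^L_{\ol P[\zeta]}\ol P[\zeta]/\mathfrak q .
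\]
Restricting $Y$ to $V$ amounts to the flat base change $\ol P\to\cO(V)$, which
preserves completed local rings. By hypothesis, the resulting complex has
finite-dimensional cohomology. It is the direct sum, over the intersection
points $z$ above $V$, of the Koszul complexes of the $e$ generators of
$\mathfrak q$ on $(\cG_Y)_z$.

We use Serre's formula (\cite[Chapters IV and V]{Ser}). For a finite module $M$
over $\cO_{\mathbf T,z}$ such that $M/\mathfrak qM$ has finite length, the
Euler characteristic of this Koszul complex on $M$ is
\[
\sum_{\dim\Gamma=e}\mathrm{length}_\Gamma(M)\cdot
\mathrm{mult}(\mathfrak q,\cO_{\Gamma,z}).
\]
Apply it to the cohomology modules of the $\cG_{Y_a}$ and sum with signs. This
gives
\[
\sum_a\epsilon_a\,\chi\big(Y_a\times_XU,(\Omega^\bullet,dg\wedge)\big)
=\sum_{x\in V}(\CC\cdot dG)_x .
\]
The theorem now follows from \eqref{chi smooth} and
Construction~\ref{resolution}(ii).
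\end{proof}

\section{Prismatic index}\label{sec prism}
In this section, we prove Theorem~\ref{main prism}, by showing that the complex
$\cK$ of Proposition~\ref{Koszul} localizes at the critical points.

\subsection{Two lemmas}

\begin{lemma}\label{perturb}
Let $F$ be a complex of $\lambda$-complete, $\lambda$-torsionfree
$B_m$-modules. If $\lambda^M$ kills $\rH^*(F/\xi)$ for some $M<m$, then
$\lambda^M$ kills $\rH^*(F)$.
\end{lemma}

\begin{proof}
Let $z_0$ be a cocycle. By hypothesis $\lambda^Mz_0=db_0+\lambda^mz_1$. As $F$
is torsionfree, $z_1$ is again a cocycle. Continuing, we get
$\lambda^Mz_k=db_k+\lambda^mz_{k+1}$ for all $k$. Then $\lambda^Mz_0$ is the
differential of the convergent sum $\sum_k\lambda^{k(m-M)}b_k$.
\end{proof}

We have $N/\xi=\ol P[y][\lambda]/(\lambda^m)$. Make it a module over the
commutative polynomial ring $\ol P[\eta_1,\dots,\eta_c,\lambda]$, with $\eta_i$
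acting as $\partial/\partial y_i$. Modulo $\xi$, the operators
\eqref{operators} become multiplication by the elements
\[
-f_i,\qquad \ol C_j=\lambda G_j+\sum_i\eta_if_{ij}
\]
of this ring. Let $J$ be the ideal they generate. It does not depend on $m$,
and it kills $\rH^*(\cK/\xi)$.

\begin{lemma}\label{null}
Assume that the set $\Sigma$ of critical points of $g$ is finite. Then there
are an integer $M$ and an ideal $\mathfrak a\subset\ol P$ with zero set
$\Sigma$ such that $\lambda^M\mathfrak a\subset J$.
\end{lemma}

\begin{proof}
Let $J_1\subset\ol P[\eta]$ be obtained from $J$ by setting $\lambda=1$. A
maximal ideal containing $J_1$ is a pair $(x,\eta)\in X\times K^c$ with
\[
dG(x)+\sum_i\eta_i\,df_i(x)=0.
\]
For such a pair we have $x\in\Sigma$. The ring $\ol P[\eta]$ is Jacobson, so
$J_1$ contains a power $\mathfrak a$ of the ideal of $\Sigma$. Write each of
finitely many generators $h$ of $\mathfrak a$ as
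\[
h=\sum_ia_i(\eta)f_i+\sum_jb_j(\eta)\Big(G_j+\sum_i\eta_if_{ij}\Big).
\]
Substitute $\eta/\lambda$ for $\eta$ and multiply by $\lambda^M$, where $M$
exceeds the degrees of all the $a_i$ and $b_j$. This gives $\lambda^Mh\in J$.
\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Theorem~\ref{main prism}]
Take $M$ and $\mathfrak a$ as in Lemma~\ref{null}. If $\Sigma$ is empty, then
$\lambda^M\in J$. For $m>M$, Lemma~\ref{perturb} gives $\cK[\frac1\xi]=0$, and
we are done by Proposition~\ref{Koszul}.

In general, choose disjoint closed polydiscs of radius $|p|^k$ around the
points $x\in\Sigma$, small enough that their intersections $U_x$ with $X$ are
smooth. Let $P_x$ be a copy of $P$ with variables $T'_j$. Map $P$ to $P_x$ by
$T_j\mapsto\tilde x_j+p^kT'_j$, where $\tilde x_j\in\mathrm A_{\inf}$ lifts the
$j$-th coordinate of $x$.

The formulae \eqref{operators} define a complex $\cK_x$ over $P_x$. Up to
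multiplying each $C_j$ by $p^k$, it is the complex that
Proposition~\ref{Koszul} attaches to $U_x$. Let $F$ be the cone of
$\cK\to\bigoplus_x\cK_x$, and put $\ol P'=\prod_xP_x/\xi$. The ring $\ol P'$ is
flat over $\ol P$, and $\ol P/\mathfrak a\cong\ol P'/\mathfrak a\ol P'$. Modulo
$\xi$, our map induces on cohomology the map
\[
H\rra H\otimes_{\ol P}\ol P',\qquad H=\rH^*(\cK/\xi).
\]
The submodule $\lambda^MH$ is killed by $\mathfrak a$, so it maps
isomorphically to $\lambda^MH\otimes_{\ol P}\ol P'$. By the snake lemma,
$\lambda^M$ kills the kernel and the cokernel of the displayed map. Hence
$\lambda^{2M}$ kills $\rH^*(F/\xi)$. For $m>2M$, Lemma~\ref{perturb} gives
\[
R\Gamma_\Prism(X,\cE_m(g))[\tfrac1\xi]\cong
\bigoplus_{x\in\Sigma}R\Gamma_\Prism(U_x,\cE_m(g))[\tfrac1\xi].
\]

Since $U_x$ is smooth, Theorem~\ref{smooth input} and
Proposition~\ref{devissage} identify each summand with pro-\'etale cohomology.
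The form $dg$ vanishes on $U_x$ only at $x$. So
$(\Omega^\bullet_{U_x},dg\wedge)$ has cohomology only in degree $\dim_xX$, of
dimension $\mu_x$. The complex $E$ of Proposition~\ref{smooth index} is then
$B_m^{\oplus\mu_x}[-\dim_xX]$, which finishes the proof.
\end{proof}

\begin{corollary}\label{defect}
Assume the hypotheses of Theorem~\ref{main prism}, and that the graph of $dG$
meets $\Lambda$ in finitely many points. For $m\gg0$, the cone of
$\alpha_{\cE_m(g)}[\frac1\xi]$ is perfect over $\BdR$, with Euler
characteristic
\[
m\sum_{x\in X\ \mathrm{singular}}(\CC\cdot dG)_x .
\]
\end{corollary}

\begin{proof}
Near a smooth point $x$ only $Y_0$ contributes to $\CC$. The proof of
Theorem~\ref{main proet} then gives $(\CC\cdot dG)_x=(-1)^{\dim_xX}\mu_x$.
Subtract the two index formulae.
\end{proof}

\section{Smoothness criterion}\label{sec criterion}
In this section, we find on every singular space a function for which the two
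cohomologies differ.

\subsection{Choice of a covector}
Let $X=\Spa(R)\subset\DD^e$. Let $\Xi^\circ\subset\mathbf T$ be the image of
\[
\Spec R[\eta]\rra\mathbf T,\qquad
(x,\eta)\longmapsto\Big(x,\sum_i\eta_i\,df_i(x)\Big),
\]
and let $\Xi$ be its closure. The set $\Xi^\circ$ is constructible. Its fibre
over $x\in X$ is a linear space of dimension $e-\dim T_xX$. A point $x$ is
critical for $g=G|_X$ exactly when $(x,dG(x))\in\Xi^\circ$.

A covector in $\Xi^\circ$ pulls back to zero on $Y_0$, and $Y_0\to X$ is
surjective. Therefore $\Xi\subset\Lambda$.

\begin{lemma}\label{not conormal}
Let $\Gamma\subset\mathbf T$ be an irreducible closed subset of dimension $e$
lying over a nowhere dense closed subset of $\Spec R$. Then
$\Gamma\not\subset\Xi$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma\subset\Xi$. Since $\dim\Xi\leq e$, the set $\Gamma$ is a
component of $\Xi$. So a dense open subset $\Gamma^\circ$ of it lies in
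$\Xi^\circ$. Let $W$ be the closure of the image of $\Gamma$, and let $x$ be a
closed point in the image of $\Gamma^\circ$. The fibre of $\Gamma^\circ$ over
$x$ has dimension at least $e-\dim W$ and at most $e-\dim T_xX$. This is
impossible, because $\dim W<\dim_xX\leq\dim T_xX$.
\end{proof}

\begin{lemma}\label{transversal}
For every closed point $z=(x,\zeta)$ of $\Lambda$, there is a polynomial $G$
with $dG(x)=\zeta$ such that $z$ is isolated in the intersection of $\Lambda$
with the graph of $dG$.
\end{lemma}

\begin{proof}
The projectivized tangent cone of $\Lambda$ at $z$ has dimension at most $e-1$
in $\mathbb P^{2e-1}$. The symplectic group acts transitively on this
projective space. By Kleiman's theorem \cite{Kle}, a general Lagrangian
subspace $L\subset K^{2e}$ meets the tangent cone only at the origin. Hence $z$
is isolated in $(z+L)\cap\Lambda$. A general $L$ is also the graph of a
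symmetric matrix $(q_{jk})$. Then $z+L$ is the graph of $dG$ for
\[
G=\sum_j\zeta_j(T_j-x_j)+\tfrac12\sum_{j,k}q_{jk}(T_j-x_j)(T_k-x_k).\qedhere
\]
\end{proof}

\subsection{Proof of the criterion}

\begin{proposition}\label{existence}
Let $X$ be a rigid space that is not smooth. There are an affinoid open subset
$U$ and a function $g$ on $U$ without critical points such that
$R\Gamma_\pe(U,\MM_m(g))[\frac1\xi]\neq0$ for all $m\geq2$.
\end{proposition}

\begin{proof}
We may assume that $X=\Spa(R)\subset\DD^e$ is a connected affinoid. It is
either irreducible, or has two irreducible components that meet.

\emph{Case 1: $X$ is irreducible, of dimension $n$.} We claim that there is a
closed point $z=(x,\zeta)\notin\Xi^\circ$ that lies on exactly one component of
$\CC$.

Suppose first that some component $\Gamma$ of $\CC$ lies over the singular
locus of $X_\red$. By Lemma~\ref{not conormal}, a general closed point of
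$\Gamma$ will do.

Otherwise, Lemma~\ref{generic CC} gives $\CC=(-1)^n[\Gamma]$, where $\Gamma$ is
the closure of the conormal bundle of the smooth locus of $X_\red$. Let $x$ be
a singular point of $X$, so that $\dim T_xX>n$. The fibre of $\Gamma$ over $x$
contains the zero covector, so it has dimension at least $e-n$. The fibre of
$\Xi^\circ$ has dimension $e-\dim T_xX<e-n$. This proves the claim.

Choose $G$ for the point $z$ as in Lemma~\ref{transversal}. Let $V$ be a
polydisc around $x$ over which the graph of $dG$ meets $\Lambda$ only in $z$,
and put $U=X\cap V$. Since $\Xi^\circ\subset\Lambda$ and $z\notin\Xi^\circ$,
the function $g=G|_U$ has no critical point. The sum defining
$(\CC\cdot dG)_x$ has exactly one term, and this term is nonzero. By
Theorem~\ref{main proet}, the rational pro-\'etale cohomology has nonzero Euler
characteristic.

\emph{Case 2: $X$ is reducible.} Let $X_1$ be an irreducible component, and let
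$X_2$ be the union of the others, both with the reduced structure. Put
$Z=(X_1\cap X_2)_\red$. It is nonempty and nowhere dense in $X$. Let
$I_Z\subset\ol P$ be its ideal.

The conormal bundle of the smooth locus of $Z$ has dimension $e$. By
Lemma~\ref{not conormal}, it contains a closed point $(x,\zeta)\notin\Xi$.
Choose $G\in I_Z$ with $dG(x)=\zeta$. We may add an element of $I_Z^2$ to $G$.
The ideal $I_Z^2$ does not vanish on any component of $X$, and $K$ is infinite.
So we can arrange that $G$ does not vanish identically on any component. As
$G(x)=0$, the function $G$ is then nonconstant on each reduced component
through $x$.

Since $\Xi$ is closed, $x$ has an affinoid neighbourhood $U$ in $X$ on which
$g=G|_U$ has no critical point. We shrink $U$ so that it meets only components
through $x$. Put $U_i=X_i\cap U$. By the identity theorem, $g$ is not constant
on any nonempty open subset of $U_i$. So
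Proposition~\ref{smooth index}(ii) applies to a resolution of $U_i$. A
resolution is a v-cover, and hence
\[
\rH^0_\pe(U_1,\MM_m(g))=\rH^0_\pe(U_2,\MM_m(g))=0 .
\]
Apply Lemma~\ref{MV} to $U_1\to U_\red$ and the closed subset $U_2$. We get an
injection
\[
\rH^0_\pe(Z\cap U,\MM_m(g))\hookrightarrow\rH^1_\pe(U,\MM_m(g)).
\]
On $Z$ the function $g$ is zero, and the lift $0$ trivializes $\MM_m(g)$. So
the left side contains $B_m$. Hence
$\rH^1_\pe(U,\MM_m(g))[\frac1\xi]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{smooth input}(i), the
implication (ii)$\Rightarrow$(iii) is Proposition~\ref{devissage}, and
(iii)$\Rightarrow$(iv) is clear.

If $X$ is not smooth, take $U$ and $g$ from Proposition~\ref{existence}, and
put $\cE=\cE_m(g)$ with $m\gg0$. Its rational prismatic cohomology vanishes by
Theorem~\ref{main prism}, and its rational pro-\'etale cohomology does not.
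This proves the last assertion, and with it (iv)$\Rightarrow$(i).
\end{proof}

\subsection{Examples}

\begin{example}[A double point]
Let $R=K\langle T\rangle/(T^2)$ and $g=T$. Here $\ol C_1=\lambda+2T\eta$, and
\[
\lambda^2=(\lambda-2T\eta)\,\ol C_1+4\eta^2T^2\in J .
\]
So $\cE_3(g)$ has no rational prismatic cohomology, while its pro-\'etale
cohomology is $B_3$. The comparison thus fails on a proper l.c.i.\ space. The
example also shows that rational prismatic cohomology with coefficients is not
invariant under nilpotent thickenings.
\end{example}

\begin{example}[A node]
Let $R=K\langle T_1,T_2\rangle/(T_1T_2)$ and $g=T_1+T_2$. Here
$\ol C_1=\lambda+T_2\eta$ and $\ol C_2=\lambda+T_1\eta$, and
\[
\lambda^2=\lambda\,\ol C_1-T_2\eta\,\ol C_2+\eta^2T_1T_2\in J .
\]
Again $\cE_3(g)$ has no rational prismatic cohomology. The two branches are
rationally acyclic and the origin is not. By Lemma~\ref{MV}, the rational
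pro-\'etale cohomology is $B_3[\frac1\xi][-1]$. In particular, rational
prismatic cohomology with coefficients has no Mayer--Vietoris triangle for
closed covers.
\end{example}

\begin{example}[Cones]
Let $X\subset\DD^e$ be the cone over a smooth connected projective variety $F$
that is not a linear space. Let $g$ be a general linear form, and let
$H\subset F$ be the corresponding hyperplane section. Then $g$ has no critical
point.

In Construction~\ref{resolution}, take the blow-up $Y_0$ of the vertex, the
vertex itself, and the exceptional divisor $F$, with signs $+$, $+$ and $-$. On
$Y_0$, the form $dg$ vanishes exactly along $H$, and near $H$ the function $g$
is a product of two coordinates. The cohomology sheaves of
$(\Omega_{Y_0}^\bullet,dg\wedge)$ are therefore the $\Omega^i_H$, in degree
$i+2$. So the rational pro-\'etale Euler characteristic is
\[
m\,\big(\chi(H)+1-\chi(F)\big),
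\]
where $\chi$ denotes the de Rham Euler characteristic.

For the cone over a conic this equals $m$. For the cone over the Veronese
surface it equals $0$, so a general linear form does not detect the singularity
through the index. This is the reason for choosing a limit of conormal vectors
in the second half of Case~1 above.
\end{example}

\end{document}
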